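\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\orb}{\mathcal{O}}
\newcommand{\boxes}{\mathcal{B}}
\newcommand{\cover}{\widetilde{M}}

\title{Recognising perfect fits with staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hall proved that one can decide, from a box decomposition, whether a pseudo-Anosov flow has perfect fits. We give a short proof. A flow has no perfect fits exactly when every box carries a finite staircase of singular leaves, and a staircase can be found by searching for null-homotopies. We use neither veering triangulations nor a solution to the word or conjugacy problem.
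\end{abstract}

\maketitle

\section{Introduction}

A perfect fit of a pseudo-Anosov flow is a rectangle in the orbit space with one corner at infinity. Perfect fits govern the free homotopies between periodic orbits \cite{Fen99,Fen16}, and their absence is the hypothesis under which Agol and Gu\'eritaud associate a veering triangulation to the flow; see \cite[\S 4]{LMT23}. A flow can be specified by finite data, namely a \emph{box decomposition} \cite[\S 3]{Mos96}. We give a new proof of the following theorem of Hall \cite{Hal25}.

\begin{mainthm}[Hall]
Whether a pseudo-Anosov flow has perfect fits is decidable from any box decomposition of the flow.
\end{mainthm}

As in \cite{Hal25}, the flow has at least one singular orbit and need not be transitive. We also recover the version for Anosov and pseudo-Anosov flows with marked orbits (Corollary~\ref{cor:marked}).

Hall's proof, the only earlier one we know of, runs two searches side by side. One looks for freely homotopic orbits, which detect a perfect fit by a theorem of Fenley. The difficulty lies in the other, which must certify that there is no perfect fit. For this, Hall builds the veering triangulation. This involves finding edge, face and tetrahedron rectangles in the universal cover of the drilled manifold, deciding which are translates, and proving that a finite Agol--Gu\'eritaud construction which closes up excludes perfect fits. The argument also uses the theory of loom spaces \cite{SS24,PS26} and the solutions to the word and conjugacy problems for three-manifold groups.

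We keep the two searches and replace the triangulation by a smaller certificate. Draw stable leaves vertically. A \emph{staircase} for a box is a finite sequence of singular points lying north of the box, in which the unstable leaf of each point meets the stable leaf of the one before; see Figure~\ref{fig:staircase}. We prove that there are no perfect fits if and only if every box has a staircase (Proposition~\ref{prop:criterion}). In one direction, the steps come from pushing rectangles north until they hit singular points. In the other, a staircase for a suitably chosen box would put a singular point inside a perfect fit rectangle.

The definition of a staircase only ever asks that leaves \emph{do} meet. We never need to know that a rectangle is maximal, or that two objects are distinct. So it is enough to list null-homotopic loops in a finite complex. The other search simplifies too: by looking for loops with opposite orientations, we avoid having to discard duplicate codings of an orbit. Beyond the basic structure of the orbit space, Theorem~\ref{thm:main} uses only two theorems of Fenley, stated in Section~\ref{subsec:fits}. Since no triangulation is produced, we do not recover Hall's applications to recognising orbit equivalence and suspensions.

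Several ideas come from earlier work. The pair of searches, the use of Fenley's criterion, and the detection of intersecting singular leaves by chains of boxes are from \cite[\S\S 3, 4.4]{Hal25}. Pushing a rectangle until it meets a singularity is the basic move of the Agol--Gu\'eritaud construction \cite{Gue16,LMT23}, and related staircases, based at a point rather than a box, appear in \cite{Gue16,SS24}. Our use of a singular point as an obstruction resembles the non-corner criterion for lozenges; see \cite{BFM25} and \cite[Lemma 2.4.7]{BM25}.

\medskip
\textbf{Outline.}
Section~\ref{sec:prelims} fixes conventions and states the results we quote. Section~\ref{sec:yes} gives the search for a perfect fit. In Section~\ref{sec:no} we prove the staircase criterion and show how to search for staircases. Section~\ref{sec:main} combines the searches and treats marked orbits, and Section~\ref{sec:questions} poses two questions.

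\section{Preliminaries}\label{sec:prelims}

\subsection{Flows and box decompositions}

Let $\varphi$ be a pseudo-Anosov flow on a closed, connected, oriented three-manifold $M$. Our conventions are those of \cite[\S 2.1]{Hal25}. In particular, outside Section~\ref{subsec:marked}, the flow has a singular orbit.

A \emph{box} is an embedded cube in which the flow runs from the bottom face to the top face, and the stable and unstable leaves are the two families of coordinate planes containing the flow direction. The four side faces are its \emph{walls}. A \emph{box decomposition} $\boxes$ divides $M$ into finitely many boxes with disjoint interiors. It has the Markov property: tops are glued to bottoms along rectangles that span the top in the stable direction and span the bottom in the unstable direction. The \emph{transition graph}, drawn in $M$, has a vertex in each box and a directed edge through each such rectangle.

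As the input to an algorithm, $\boxes$ is a finite cell complex whose three-cells are the boxes, with their tops, bottoms, stable walls and unstable walls labelled as subcomplexes. The singular orbits lie in the one-skeleton, and are recognised by counting the quadrants around each edge.

\subsection{The orbit space}

Lift the flow, the boxes and the transition graph to the universal cover $\cover$. From now on, a \emph{box} means a lifted box. The space $\orb$ of orbits in $\cover$ is a plane with two transverse singular foliations. We identify points and leaves of $\orb$ with their preimages in $\cover$, and write $W^s(p)$ and $W^u(p)$ for the leaves through $p$. We use the following standard facts; see \cite[\S 4]{FM01} and \cite[Chapter 1]{BM25}.

\begin{itemize}
\item[(O1)] Each leaf of $\orb$ is a properly embedded line, or a properly embedded union of rays from a single singular point. So it separates its two sides at any regular point. A stable leaf and an unstable leaf meet at most once.
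\item[(O2)] Orbits in a common stable leaf of $\cover$ are forward asymptotic, up to reparametrisation. Orbits in a common unstable leaf are backward asymptotic.
\end{itemize}

A map to $\orb$ from a product of two intervals, possibly with a corner removed, is \emph{foliated} if it is continuous, locally injective, and sends vertical segments into stable leaves and horizontal segments into unstable leaves. By (O1), a foliated map is injective. A \emph{rectangle} is the image of a foliated map of $[0,1]^2$. It may have singular points on its boundary, but not in its interior. By (O1) again, a leaf that meets a rectangle does so in a single segment.

Each box $v$ projects to a rectangle $R_v\subset\orb$, its \emph{shadow}. If $u\to v$ is an edge of the lifted transition graph, the gluing rectangle projects to a full-height \emph{strip} of $R_u$, which is also a full-width \emph{band} of $R_v$. Each shadow is tiled by the strips of its outgoing edges, and also by the bands of its incoming edges. An \emph{itinerary} of an orbit is a bi-infinite directed path whose gluing rectangles all meet that orbit. Any box meeting an orbit belongs to one of its itineraries. We need two more facts.

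\begin{itemize}
\item[(B1)] A directed path from $u$ to $v$ determines a rectangle that is a strip of $R_u$ and a band of $R_v$. So every horizontal segment of $R_u$ meets every vertical segment of $R_v$.
\item[(B2)] Along an infinite directed path from $u$, these strips shrink to a single vertical segment of $R_u$, and similarly for bands in backward time. So every bi-infinite directed path is an itinerary of exactly one orbit.
\end{itemize}

The first follows from the Markov property by induction. The second holds because the flow expands unstable segments and contracts stable ones \cite[Lemma 3.1.1]{Mos96}.

\subsection{Perfect fits}\label{subsec:fits}

A \emph{perfect fit rectangle} is the image of a proper foliated map of $[0,1]^2$ minus a corner. The flow \emph{has perfect fits} if $\orb$ contains such a rectangle.

\begin{thm}[Fenley]\label{thm:homotopy}
The flow $\varphi$ has perfect fits if and only if some $g\in\pi_1(M)$ translates one orbit in $\cover$ forwards along itself and another backwards along itself. \qed
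\end{thm}

The forward implication is \cite[Theorem B]{Fen16}; see \cite[Remark 3.9]{LMT24} for this formulation. The converse follows from \cite[Theorem 4.8]{Fen99}. We use Theorem~\ref{thm:homotopy} only in Section~\ref{sec:yes}. The second result is the product region theorem \cite[Theorem 4.10]{Fen99}.

\begin{thm}[Fenley]\label{thm:product}
If a pseudo-Anosov flow has a singular orbit, then there is no proper foliated map $[0,1]\times[0,1)\to\orb$. \qed
\end{thm}

\subsection{Searching in the universal cover}\label{subsec:search}

Call a statement \emph{verifiable} if there is a procedure that halts exactly when the statement is true. A finite conjunction of verifiable statements is verifiable. So is the existence of finite data satisfying a verifiable statement, since we can try all the candidates in parallel.

That an edge loop in a finite complex is null-homotopic is verifiable: try all finite sequences of elementary homotopies. We name a cell of $\cover$ by an edge path in the barycentric subdivision of $\boxes$, running from a base point to the centre of a cell. From a name we can compute names for the incident cells. That two names denote the same cell is verifiable, because it says that the two paths form a null-homotopic loop.

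It follows that if we can list the cells of a subcomplex $X\subset\cover$, then the statement that a given box meets $X$ is verifiable: search for a common vertex. This applies to a singular orbit, which we name by one of its edges and list by walking along it.

\section{Certifying a perfect fit}\label{sec:yes}

\begin{prop}\label{prop:yes}
The flow $\varphi$ has perfect fits if and only if the transition graph contains directed loops $\alpha$ and $\beta$, of positive length, with $\alpha$ freely homotopic in $M$ to $\beta^{-1}$.
\end{prop}

\begin{proof}
Given such loops, there is $g\in\pi_1(M)$ for which $\alpha$ lifts to a directed path from a box $u$ to $gu$, and $\beta$ lifts to a directed path from a box $w$ to $g^{-1}w$. The translates of each path under $\langle g\rangle$ form a bi-infinite directed path. By (B2), these are itineraries of two $g$-invariant orbits. The element $g$ moves the first forwards and the second backwards, so Theorem~\ref{thm:homotopy} gives a perfect fit.

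Conversely, take $g$ from Theorem~\ref{thm:homotopy}, and let $(v_i)$ be an itinerary of the orbit that $g$ moves forwards. Only finitely many boxes meet this orbit, up to the action of $\langle g\rangle$. So $v_j=g^mv_i$ for some $i<j$, and $m>0$ because the orbit crosses $v_j$ after $v_i$. This gives a directed loop $\alpha$ in the class of $g^m$. The other orbit gives a directed loop $\beta$ in the class of $g^{-n}$, with $n>0$. Then $\alpha^n$ and $\beta^m$ are the required loops.
\end{proof}

The routine $\mathtt{FindLoops}(\boxes)$ searches for directed loops $\alpha$ and $\beta$, a path $\gamma$ between their base points, and a null-homotopy of $\alpha\gamma\beta\gamma^{-1}$. By Proposition~\ref{prop:yes}, it halts exactly when $\varphi$ has perfect fits.

\section{Certifying no perfect fits}\label{sec:no}

\subsection{Staircases}

A \emph{compass} on a box $v$ is one of the four choices of north (a stable direction) and east (an unstable direction). A compass is carried along directed paths by the gluings. Given a compass, identify $R_v$ with $[0,1]^2$ so that $x$ increases eastwards and $y$ northwards. Let $\ell_x$ be the stable leaf containing $\{x\}\times[0,1]$. These leaves are distinct by (O1). Let $[c(v),1]\times[0,1]$ be the easternmost strip of $R_v$, so that $c(v)<1$.

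A singular point $s$ is \emph{north of $v$} if it lies on some $\ell_x$ and the arc of $\ell_x$ from $(x,0)$ to $s$ contains $(x,1)$. We then write $x(s)=x$.

\begin{defn}\label{def:staircase}
Let $v$ be a box with a compass. Let $s_1,\dots,s_k$ be singular points north of $v$, with $k\geq1$. Put $x_0=0$ and $x_i=x(s_i)$. The sequence is a \emph{staircase} for $v$ if
\begin{enumerate}
\item $W^u(s_i)$ meets $\ell_{x_{i-1}}$ for $1\leq i\leq k$, and
\item $x_k\geq c(v)$.
\end{enumerate}
\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (6.3,0) rectangle (8,1);
\draw (0,0) rectangle (8,1);
\node at (1,0.5) {$R_v$};
\node[below] at (6.3,0) {$c(v)$};
\draw[thick] (0,0) -- (0,4) node[above] {$\ell_0$};
\draw[thick] (0,3.4) -- (2,3.4) -- (2,0);
\draw[thick] (2,2.6) -- (4.6,2.6) -- (4.6,0);
\draw[thick] (4.6,1.8) -- (7.2,1.8) -- (7.2,0);
\fill (2,3.4) circle (2.5pt) node[above right] {$s_1$};
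\fill (4.6,2.6) circle (2.5pt) node[above right] {$s_2$};
\fill (7.2,1.8) circle (2.5pt) node[above right] {$s_3$};
\draw[dashed,->] (3.3,0.5) -- (3.3,4) node[above] {$L$};
\fill (3.3,0.5) circle (1.3pt) node[left] {$p$};
\end{tikzpicture}
\caption{A staircase, with the easternmost strip shaded. The point $s_2$ prevents the ray $L$ from being the west side of a perfect fit rectangle as wide as the rest of $R_v$.}
\label{fig:staircase}
\end{figure}

\subsection{Pushing rectangles}

The steps of a staircase come from Lemma~\ref{lem:push}. This is familiar from the Agol--Gu\'eritaud construction, and we include a proof.

\begin{lemma}\label{lem:limit}
Let $f\colon[0,1]\times[0,1)\to\orb$ be foliated. Suppose that $(x_n,y_n)\to(x,1)$ and that $f(x_n,y_n)$ converges in $\orb$. Then $f$ extends to a foliated map on a neighbourhood of $(x,1)$ in $[0,1]^2$.
\end{lemma}

\begin{proof}
Let $z$ be the limit. A neighbourhood of $z$ is a union of finitely many \emph{quadrants}, that is, small rectangles with a corner at $z$. Pass to a subsequence lying in one quadrant $D$. The vertical segment of $D$ through $f(x_n,y_n)$ meets the horizontal segment of $D$ through $f(x_m,y_m)$, and by (O1) it does so at $f(x_n,y_m)$. Letting $n\to\infty$ and then $m\to\infty$, we see that the arc $y\mapsto f(x,y)$ converges to $z$ along a side of $D$.

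The two quadrants on either side of this arc form a rectangle $D'$. Fix $m$ with $f(x,y_m)$ in the interior of $D'$. For $(x',y')$ near $(x,1)$, (O1) shows that $f(x',y')$ is the point of $D'$ on the vertical segment through $f(x',y_m)$ and the horizontal segment through $f(x,y')$. This description extends to $y'=1$.
\end{proof}

\begin{lemma}\label{lem:push}
Suppose that $\varphi$ has no perfect fits. Then every rectangle extends northwards, keeping its south side, to a rectangle with a singular point in the interior of its north side.
\end{lemma}

\begin{proof}
A rectangle with no singular point in the interior of its north side can be extended a little further north. So if the lemma fails for some rectangle, then its northward extensions, which are nested, have no largest member. Their union is the image of a foliated map $f\colon[0,1]\times[0,1)\to\orb$. Let $J\subset[0,1]$ be the open set of $x$ for which $f$ extends near $(x,1)$.

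If $J=[0,1]$, then the extended map gives a largest rectangle, a contradiction. If $J$ is empty, then $f$ is proper by Lemma~\ref{lem:limit}, contradicting Theorem~\ref{thm:product}. Otherwise, some component of $J$ has an endpoint $x\notin J$. Choose $x'$ in that component. On the part of the square between $x$ and $x'$, the extended map is defined except at the corner $(x,1)$, and it is proper by Lemma~\ref{lem:limit}. Its image is a perfect fit rectangle, again a contradiction.
\end{proof}

\subsection{The staircase criterion}

\begin{prop}\label{prop:criterion}
The flow $\varphi$ has no perfect fits if and only if every box, with each of its compasses, has a staircase.
\end{prop}

\begin{proof}
\emph{Suppose that there are no perfect fits.} Fix a box $v$ with a compass. Let $A\subset[0,1]$ consist of $0$ and the final coordinates $x_k$ of all sequences of singular points north of $v$ that satisfy condition (1). By appending a point to a sequence, we have:
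\begin{itemize}
\item[$(*)$] if $t$ is a singular point north of $v$, and $W^u(t)$ meets $\ell_x$ for some $x\in A$, then $x(t)\in A$.
\end{itemize}
Let $\xi=\sup A$. Since $c(v)<1$, it suffices to show that $\xi=1$.

Suppose that $\xi<1$. By Lemma~\ref{lem:push}, the rectangle $[\xi,1]\times[0,1]\subset R_v$ extends northwards to a rectangle $E$ with a singular point $s$ in the interior of its north side. Then $s$ is north of $v$, the leaf $W^u(s)$ meets $\ell_\xi$, and $x(s)>\xi$. So $x(s)\notin A$, and $(*)$ gives $\xi\notin A$. Hence $\xi>0$ and $A$ accumulates on $\xi$ from the west.

Walk up the west side of $E$ from $(\xi,\frac12)$. Stop at the first singular point, or at the north-west corner if there is none, and call the stopping point $t$. The arc travelled is regular before $t$, so it is the east side of a thin rectangle. Thus $W^u(t)$ meets $\ell_x$ for all $x$ slightly less than $\xi$, and so for some $x\in A$. If $t$ is singular, then it is not in the interior of $R_v$, so it is north of $v$ and $(*)$ gives $\xi\in A$. If $t$ is regular, then $W^u(t)=W^u(s)$ and $(*)$ gives $x(s)\in A$. Both are impossible.

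\medskip
\emph{Now suppose that $Q$ is a perfect fit rectangle.} We find a box with no staircase. Draw $Q$ with its missing corner in the north-west, so that its west side is a stable ray. A leaf has at most one singular point. So we can choose $p$ in the interior of the west side such that the ray $L$ running north from $p$, including $p$, has no singular point. Let $H$ be the horizontal segment of $Q$ starting at $p$.

Finitely many shadows cover a neighbourhood of $p$, so some shadow $R_{v_0}$ contains an initial segment of $H$. Continue to a directed path $v_0\to v_1\to\cdots$ by always taking the strip that contains an initial segment of $H$. Give these boxes the compasses that agree with $Q$ at $p$. Let $H_n$ be the segment running east from $p$ to the east side of $R_{v_n}$. The $H_n$ are non-trivial and nested, and they shrink to $p$ by (B2). Choose $n$ such that $H_n$ is a proper initial segment of $H$ and $H_{n+1}\neq H_n$. Put $v=v_n$, and let $\xi$ be the $x$-coordinate of $p$ in $R_v$. The edge $v_n\to v_{n+1}$ does not use the easternmost strip, so $\xi<c(v)$.

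Suppose that $v$ has a staircase. Since $x_0\leq\xi<x_k$, there is an $i$ with $x_{i-1}\leq\xi<x_i$. Put $s=s_i$. The leaf $W^u(s)$ meets both $\ell_{x_{i-1}}$ and $\ell_{x_i}$. The leaf $\ell_\xi$ either equals the first of these or separates the two. So $W^u(s)$ meets $\ell_\xi$.

We claim that it does so in $L-\{p\}$. The leaf $\ell_{x_i}$ meets $H_n$ at a point $q$ in the interior of $Q$, and $s$ lies strictly north of $q$ along this leaf. The segment of $H$ from $p$ to $q$ is regular, so the points just north of it lie in one component $U$ of $\orb-W^u(p)$. A stable leaf meets $W^u(p)$ at most once, so $s\in U$ and $\ell_\xi\cap U=L-\{p\}$. Since $s\in U$, we have $W^u(s)\subset U$, and the claim follows.

Therefore $W^u(s)$ contains a horizontal segment of $Q$ that starts on $L-\{p\}$. Also, $W^s(s)$ contains the vertical segment of $Q$ through $q$. These segments cross in the interior of $Q$, and by (O1) they cross at $s$. But the interior of $Q$ has no singular points.
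\end{proof}

\subsection{Finding staircases}

It remains to express Definition~\ref{def:staircase} in terms of directed paths. We will use the following consequence of cocompactness: there is $\varepsilon>0$ such that any two subcomplexes of $\cover$ at distance less than $\varepsilon$ intersect.

\begin{lemma}\label{lem:meet}
Let $s$ be a singular point and $\ell$ a stable leaf. Let $X\subset\cover$ be a subcomplex that lies in $\ell$ and contains a forward ray of an orbit. Then $W^u(s)$ meets $\ell$ if and only if there is a directed path from a box meeting $s$ to a box meeting $X$.
\end{lemma}

\begin{proof}
Given such a path, the first shadow has a horizontal segment in $W^u(s)$ and the last has a vertical segment in $\ell$. These meet by (B1). Conversely, take an itinerary of the orbit $W^u(s)\cap\ell$. By (O2), its early boxes come within $\varepsilon$ of $s$ and its late boxes come within $\varepsilon$ of $X$. So they meet $s$ and $X$, respectively.
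\end{proof}

\begin{lemma}\label{lem:north}
A singular point $s$ is north of $v$ if and only if there is a directed path $v=v_0\to\cdots\to v_m$, with $m\geq1$, such that $s\in R_{v_m}$ and $s$ lies on or north of the north side of the band of the last edge. Moreover, $x(s)\geq c(v)$ if and only if the path can be chosen to start with the easternmost strip.
\end{lemma}

\begin{proof}
Given such a path, the vertical segment of $R_{v_m}$ through $s$ contains a vertical segment of $R_v$, by (B1). The latter lies in the strip of the first edge and in the band of the last edge. So $s$ is north of $v$, and $x(s)\geq c(v)$ if the first strip is the easternmost.

Conversely, let $s$ be north of $v$. Follow an itinerary $v=v_0\to v_1\to\cdots$ of the point $(x(s),0)$, starting with any strip that contains this point. The vertical segments $\sigma_n=R_{v_n}\cap W^s(s)$ increase with $n$. By (O2) the late boxes meet $s$, so there is a least $m\geq1$ with $s\in\sigma_m$. Then $s$ is at or beyond the north end of $\sigma_{m-1}$, which is the part of $\sigma_m$ in the band of the last edge.
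\end{proof}

\begin{prop}\label{prop:verify}
The statement that a given box with a compass has a staircase is verifiable.
\end{prop}

\begin{proof}
By Section~\ref{subsec:search}, it suffices to verify that a given sequence $s_1,\dots,s_k$ is a staircase for $v$.

Lemma~\ref{lem:north} verifies that each $s_i$ is north of $v$, and also condition (2). Indeed, a singular orbit that meets a box crosses its bottom face at a vertex, and the position of a vertex relative to the bands of that face is read from $\boxes$.

Lemma~\ref{lem:meet} verifies condition (1). For $i>1$, take $X$ to be the orbit $s_{i-1}$. For $i=1$, follow the directed path from $v$ that always uses the westernmost strip, and take $X$ to be the union of the west walls of its boxes. This subcomplex can be listed, lies in $\ell_0$, and contains the forward ray from any point of the west wall of $v$.
\end{proof}

The routine $\mathtt{FindStaircases}(\boxes)$ chooses one lift of each box of $\boxes$, and searches for a staircase for each lift with each of its four compasses. It halts once it has found them all. Deck transformations carry staircases to staircases. So by Propositions~\ref{prop:criterion} and~\ref{prop:verify}, the routine halts exactly when $\varphi$ has no perfect fits.

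\section{Main algorithm}\label{sec:main}

\subsection{Combining the searches}

\begin{thm}[Hall]\label{thm:main}
Whether a pseudo-Anosov flow has perfect fits is decidable from any box decomposition of the flow.
\end{thm}

\begin{algorithm}[ht]
\caption{$\mathtt{DecideFits}(\boxes)$}\label{alg:main}
\begin{algorithmic}[1]
\For{$n=1,2,3,\dots$}
\If{$\mathtt{FindLoops}(\boxes)$ halts within $n$ steps}
\State \Return ``perfect fits''
\EndIf
\If{$\mathtt{FindStaircases}(\boxes)$ halts within $n$ steps}
\State \Return ``no perfect fits''
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}
The first routine in Algorithm~\ref{alg:main} halts exactly when the flow has perfect fits, by Section~\ref{sec:yes}. The second halts exactly when it has none, by Section~\ref{sec:no}. So the algorithm terminates with the correct answer.
\end{proof}

\subsection{Marked orbits}\label{subsec:marked}

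Now let $\varphi$ be Anosov or pseudo-Anosov. Let $S$ be a non-empty finite set of periodic orbits that includes all the singular ones and lies in the boundaries of the boxes. Subdividing faces, we take $S$ to be a labelled subcomplex of $\boxes$. Call the lifts of these orbits \emph{marked points} of $\orb$. A perfect fit rectangle is \emph{genuine} if it contains no marked point. The following extension is also due to Hall \cite[\S 5.1]{Hal25}.

\begin{coro}\label{cor:marked}
Whether $(\varphi,S)$ has a genuine perfect fit rectangle is decidable from $\boxes$ and $S$.
\end{coro}

\begin{proof}
Each meridian of $S$ is non-trivial in $\pi_1(M-S)$, since it lifts to a loop that projects to a loop around a puncture of $\orb-\{\text{marked points}\}$. Fundamental groups of compact three-manifolds are residually finite, by \cite{Hem87} and geometrisation. So a search will find a finite quotient of $\pi_1(M-S)$ in which every meridian is non-trivial. Build the corresponding branched cover of $M$, and lift the flow and the boxes. This gives a box decomposition of a pseudo-Anosov flow $\varphi'$ whose singular orbits are exactly the preimages of $S$.

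The orbit space $\orb'$ of $\varphi'$ covers $\orb$, with finite branching over each marked point. Any perfect fit rectangle in $\orb'$ can be shrunk to avoid the singular points. Away from the branch points, foliated maps of a square minus a corner both lift and project. Such a map extends over the corner in $\orb'$ if and only if it does so in $\orb$. By Lemma~\ref{lem:limit}, which uses only (O1), it is proper if and only if it does not extend. So $\varphi'$ has perfect fits exactly when $(\varphi,S)$ has a genuine perfect fit rectangle. Now apply Theorem~\ref{thm:main} to $\varphi'$.
\end{proof}

\section{Questions}\label{sec:questions}

Our argument gives no explicit bound on the running time. A bound on the certificates would make $\mathtt{FindStaircases}$ a decision procedure on its own; compare \cite[\S 6]{Hal25}.

\begin{question}
For a flow without perfect fits, how long must the staircases, and the paths and null-homotopies that verify them, be in terms of the number of cells of $\boxes$?
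\end{question}

Proposition~\ref{prop:criterion} does not depend on Theorem~\ref{thm:homotopy}, so it might lead to another proof of that theorem.

\begin{question}
Can the loops of Proposition~\ref{prop:yes} be constructed directly from a box that has no staircase?
\end{question}

\begin{thebibliography}{BFM25}

\bibitem[BFM25]{BFM25}
T.~Barthelm\'e, S.~Frankel and K.~Mann, \emph{Orbit equivalences of pseudo-Anosov flows on 3-manifolds}, Invent. Math. (2025). arXiv:2211.10505.

\bibitem[BM25]{BM25}
T.~Barthelm\'e and K.~Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem[Fen99]{Fen99}
S.~R. Fenley, \emph{Foliations with good geometry}, J. Amer. Math. Soc. \textbf{12} (1999), 619--676.

\bibitem[Fen16]{Fen16}
S.~R. Fenley, \emph{Quasigeodesic pseudo-Anosov flows in hyperbolic 3-manifolds and connections with large scale geometry}, Adv. Math. \textbf{303} (2016), 192--278.

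\bibitem[FM01]{FM01}
S.~R. Fenley and L.~Mosher, \emph{Quasigeodesic flows in hyperbolic 3-manifolds}, Topology \textbf{40} (2001), 503--537.

\bibitem[Gu\'e16]{Gue16}
F.~Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. \textbf{9} (2016), 957--983.

\bibitem[Hal25]{Hal25}
L.~Hall, \emph{Recognising perfect fits}, Groups Geom. Dyn. (2025), DOI 10.4171/GGD/947. arXiv:2501.00232.

\bibitem[Hem87]{Hem87}
J.~Hempel, \emph{Residual finiteness for 3-manifolds}, in Combinatorial group theory and topology, Ann. of Math. Stud. \textbf{111}, Princeton Univ. Press, 1987, 379--396.

\bibitem[LMT23]{LMT23}
M.~P. Landry, Y.~N. Minsky and S.~J. Taylor, \emph{Flows, growth rates, and the veering polynomial}, Ergodic Theory Dynam. Systems \textbf{43} (2023), 3026--3107.

\bibitem[LMT24]{LMT24}
M.~P. Landry, Y.~N. Minsky and S.~J. Taylor, \emph{Transverse surfaces and pseudo-Anosov flows}, arXiv:2406.17717.

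\bibitem[Mos96]{Mos96}
L.~Mosher, \emph{Laminations and flows transverse to finite depth foliations}, preprint, 1996.

\bibitem[PS26]{PS26}
A.~Parlak and H.~Segerman, \emph{Drilling veering triangulations with applications to pseudo-Anosov flows}, arXiv:2610.12302.

\bibitem[SS24]{SS24}
S.~Schleimer and H.~Segerman, \emph{From loom spaces to veering triangulations}, Groups Geom. Dyn. \textbf{18} (2024), 419--462.

\end{thebibliography}

\end{document}
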